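\documentclass{article}
\usepackage{amssymb,amsthm,amsmath}

\renewcommand{\Pr}{\mathbb P}
\newcommand{\Ex}{\mathbb E}
\newcommand{\Reals}{\mathbb R}
\newcommand{\Ints}{\mathbb Z}
\newcommand{\FF}{\mathcal F}
\newcommand{\GG}{\mathcal G}
\newcommand{\CC}{\mathcal C}
\newcommand{\DD}{\mathcal D}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\var}{\mathrm{var}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{proposition}[Theorem]{Proposition}
\newtheorem{lemma}[Theorem]{Lemma}

\begin{document}

\title{The Scaling Limit of the Compulsive Gambler Process}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the \emph{compulsive gambler} process, pairs of agents play fair games for all the money they hold. Aldous, Lanoue and Salez predicted that on $\Ints^d$, with meeting rates $|i-j|^{-\alpha}$ and $\alpha>d$, the process has a scaling limit. We prove this for every $d$ and every $\alpha>d$. The density of solvent agents is asymptotic to $c_*t^{-d/\alpha}$, and the rescaled process converges to a self-similar coalescent on $\Reals^d$, from any initial fortunes that have a mean density. The limit is not mean-field, yet its mass correlations of all orders are explicit: they are the Boltzmann weights of the Riesz gas. We also find the exact speed at which Lanoue's metric coalescent comes down from infinity, for every $\alpha>0$. The speed is governed by the volume of the support when $\alpha\ge d$, and by a Liouville system when $\alpha<d$.
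\end{abstract}

\section{Introduction}

A system of coalescing particles is expected to forget how it started and, after rescaling, to look the same at all large times. There is a large theory of this phenomenon for mean-field models \cite{A99}. Coalescing random walks on the line are the classical example in which spatial correlations survive in the limit \cite{Arratia}. This paper gives a family of such examples in every dimension. They come from the \emph{compulsive gambler} (CG) process of Aldous, Lanoue and Salez \cite{ALS}, which belongs to the class of pairwise-meeting models described in \cite{A13}. It has two rules.
\begin{itemize}
\item Agent $i$ has a fortune $X_i(t)\ge0$, and is \emph{solvent} if $X_i(t)>0$. Agents $i$ and $j$ meet at rate $\nu_{ij}=\nu_{ji}$, independently over pairs.
\item When solvent agents with fortunes $a$ and $a'$ meet, the first takes all of $a+a'$ with probability $a/(a+a')$. Otherwise the second does.
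\end{itemize}

Fix a norm on $\Reals^d$ whose unit ball has volume $\omega$. Write $\lambda$ for Lebesgue measure, and put
\[ \phi(x,y)=|x-y|^{-\alpha},\qquad \beta=d/\alpha,\qquad Q_0=[0,1)^d. \]
Place an agent with unit fortune at each site of $\Ints^d$, and take $\nu_{ij}=\phi(i,j)$ with $\alpha>d$. Let $\rho(t)=\Pr(X_0(t)>0)$, and let $X^*(t)$ have the law of $X_0(t)$ given $X_0(t)>0$. Section 1.3 of \cite{ALS} makes three predictions:
\begin{itemize}
\item $\rho(t)$ has order $t^{-\beta}$;
\item $\rho(t)X^*(t)$ converges in distribution to a variable of mean one;
\item the whole process has a scaling limit, whose states are measures on $\Reals^d$ with locally finite support.
\end{itemize}
We prove all three, with exact asymptotics in place of the first.

\subsection{Results}

We allow any rates such that
\begin{equation}\label{rates}
b^{-1}\le \nu_{ij}|i-j|^\alpha\le b \ \text{ for some } b<\infty,\qquad
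\nu_{ij}|i-j|^\alpha\to1 \ \text{ as } |i-j|\to\infty .
\end{equation}
Record the money and the solvent agents at spatial scale $\ell$ by
\[ \eta^\ell_t=\ell^{-d}\sum_i X_i(\ell^\alpha t)\,\delta_{i/\ell},\qquad
\zeta^\ell_t=\sum_i\one\{X_i(\ell^\alpha t)>0\}\,\delta_{i/\ell}. \]
Measures carry the vague topology.

\begin{Theorem}\label{T1}
Let $\alpha>d$. There is a measure-valued process $(\eta_t,t\ge0)$, depending only on $d$, $\alpha$ and the norm, with $\eta_0=\lambda$ and with locally finite support at positive times, for which the following hold. Let $\zeta_t$ be the counting measure of the support of $\eta_t$, and assume \eqref{rates}.

\noindent (i) Suppose the initial fortunes are deterministic and $\eta_0^\ell\to\lambda$ as $\ell\to\infty$. Then $\eta^\ell\to\eta$ in distribution in Skorokhod space, jointly with $\zeta^\ell_t\to\zeta_t$ at any finite set of positive times.

\noindent (ii) Suppose the rates are translation invariant, and the initial fortunes are stationary and ergodic with mean one. Then, as $t\to\infty$,
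\[ \rho(t)\sim c_*t^{-\beta},\qquad \rho(t)X^*(t)\to_d Z . \]
Here $c_*=\Ex\,\zeta_1(Q_0)\in(0,\infty)$, and $Z$ is $c_*$ times the mass of a typical atom of $\eta_1$.
\end{Theorem}

The hypothesis on the fortunes in (i) is also necessary, since it is the conclusion at time $0$. To describe the limit, put $q_t=1-e^{-t\phi}$ and
\[ R=\int q_1(0,y)\,dy=\omega\,\Gamma(1-\beta),\qquad
\Delta=\iint q_1(0,y)q_1(y,y')q_1(y',0)\,dy\,dy'. \]

\begin{Theorem}\label{T2}
(i) The process $\eta$ is Markov, and its atoms play the CG game at rates $\phi$. Its law is invariant under translations and under the scalings $\eta_t(B)\mapsto a^{-d}\eta_{a^\alpha t}(aB)$.

\noindent (ii) For $t>0$, $k\ge1$ and measurable $g\ge0$,
\[ \Ex\sum_{x_1,\dots,x_k\ \mathrm{distinct}} g(x_1,\dots,x_k)\prod_i\eta_t\{x_i\}
=\int g(x_1,\dots,x_k)\exp\Big(-t\sum_{i<j}|x_i-x_j|^{-\alpha}\Big)dx . \]
(iii) We have $\Ex Z=1$, $\Ex Z^2=c_*R$ and $\Ex Z^3=c_*^2(3R^2-\Delta)/2$. Moreover $\Pr(Z\le z)\le Cz^\delta$ for some $C,\delta>0$ and all $z>0$.
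\end{Theorem}

The mean-field law of a fortune is exponential (compare section 3.3 of \cite{ALS}). Since $\Delta>0$, part (iii) shows that $Z$ is never exponential. Part (ii) says that Kirkwood's superposition approximation is exact for the money. Point processes with correlation functions of this product form have been constructed at low density \cite{AS,KLS,Frommer}. Here the atoms have random weights, and $t$ is unrestricted.

Lanoue \cite{Lanoue} constructed the CG process started from a general probability measure, and called it the \emph{metric coalescent}. He showed that a compactly supported measure collapses at once to finitely many atoms. Our last theorem says how many there are, and where.

\begin{Theorem}\label{T3}
Let $\mu$ be a probability measure on $\Reals^d$ with compact support $S$, and let $f$ be the density of its absolutely continuous part. Let $\zeta_t$ count the atoms of the metric coalescent with rates $\phi$ started from $\mu$. For continuous $g$, the following limits hold in $L^1$ as $t\downarrow0$.

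\noindent (i) If $\alpha>d$ and $f>0$ almost everywhere on $S$, then $t^{\beta}\zeta_t(g)\to c_*\int_S g\,dx$.

\smallskip\noindent
Now suppose that $S$ is the closure of a Lipschitz domain, and that $\mu=f\,dx$ with $f$ continuous and positive on $S$.

\noindent (ii) If $\alpha=d$, then $t\log(1/t)\,\zeta_t(g)\to \frac2\omega\int_S g\,dx$.

\noindent (iii) If $0<\alpha<d$, then $t\,\zeta_t(g)\to m(g)$. Here $m(dx)=\mu(dx)\int_0^\infty e^{-U(x,z)}dz$ is a finite measure, and $U$ is the unique continuous solution of
\begin{equation}\label{Liou}
U(x,z)=\int_0^z\log(z/z')\int_S\phi(x,y)\,e^{-U(y,z')}\mu(dy)\,dz' .
\end{equation}
\end{Theorem}

So for $\alpha\ge d$ the survivors spread uniformly over the support, however unevenly the money was spread. Configurations of minimal Riesz energy are asymptotically uniform in the same range of $\alpha$ \cite{HS}. In differential form, \eqref{Liou} reads $\partial_z(z\partial_zU)=\int\phi\, e^{-U}d\mu$. This is the radial form of a planar Liouville system \cite{CK}, with one component for each point of $S$.

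\subsection{Techniques}

We start from the \emph{token process} of \cite{ALS,Lanoue}, in which the money carries random labels and the lowest label wins each game. We give the tokens Poisson labels, as Kurtz and Rodrigues \cite{KR} do for look-down constructions. The comparison with Kingman's coalescent also comes from \cite{ALS,Lanoue}. These two tools give the order of $\rho(t)$ and, with a locality argument, the convergence of the money.

They do not give the convergence of the solvent agents. A positive fraction of those agents might hold fortunes that vanish in the limit, surviving in small regions sheltered from the rich. Excluding this is the main step of the paper (Proposition \ref{P:main}). We show that, around a typical survivor, a positive fraction of scales have the property that a shelter is not much better than its surroundings. At each such scale, very poor survivors are accompanied by a comparable expected number of richer ones. A stopping-time argument of the kind introduced by John and Nirenberg \cite{JN} and Gehring \cite{Gehring} turns this into a power-law bound. No small parameter is needed.

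For $\alpha\le d$ distinct tokens are nearly independent. The limiting equation is then a continuum relative of the tree recursion in section 3.1 of \cite{ALS}, and again most of the work concerns small fortunes.

\subsection{Directions for future research}

\paragraph{Small fortunes.} We expect that $\Pr(Z\le z)=z^{\gamma+o(1)}$ as $z\downarrow0$, with $\gamma$ different from its mean-field value $1$. This would be an analogue of the Kang--Redner anomaly for diffusing clusters \cite{KRZ}. We have not proved that $\gamma$ exists, and we have no formula for $c_*$.

\paragraph{Other games.} One could choose the winner by a fair coin, as Krapivsky \cite{Krapivsky} does on graphs, or remove both players, as in models of immobile reactants \cite{SKB}. Our proofs rely on the token process, and do not apply to these rules.

\section{Four basic techniques}

A \emph{model} is a pair $(\mu,\nu)$. Here $\nu$ is a symmetric measurable function on $\Reals^d\times\Reals^d$ with $b^{-1}\phi\le\nu\le b\phi$, and $\mu$ is a finite measure. For $\alpha>d$ we also admit the \emph{Lebesgue model} $(\lambda,\phi)$. Until section \ref{sec:mf}, constants $c,C$ depend only on $d$, $\alpha$, $b$ and the norm. All $\sigma$-fields are completed, and $\infty\cdot0=0$. Expectations of sums over Poisson points are computed by the Mecke formula \cite{LP}.

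\subsection{The token process}

The \emph{tokens} are the points $v=(x_v,u_v)$ of a Poisson process on $\Reals^d\times(0,\infty)$ with intensity $\mu(dx)\,du$. Call $u_v$ the \emph{label} of $v$. Given the tokens, each pair has an independent exponential \emph{clock} $\tau_{vw}$ of rate $\nu(x_v,x_w)$, which is zero if $x_v=x_w$. Token $v$ dies at time
\begin{equation}\label{death}
T_v=\min\{\tau_{vw}:\ u_w<u_v,\ \tau_{vw}<T_w\},\qquad \min\emptyset=\infty .
\end{equation}
Each token initially holds itself. When $v$ dies, all that it holds passes to the minimizing $w$; we call this a \emph{game}. The tokens with labels at most $u$ are unaffected by the others. Let $\FF_u$ be generated by these tokens and the clocks between them.

For finite $\mu$, \eqref{death} is a recursion over labels. For the Lebesgue model, fix $u$, $t$ and a ball $B$, and say that two tokens with labels at most $u$ are \emph{linked} if their clock is at most $t$. Let $\CC(B)$ be the set of tokens reachable from tokens in $B$ by a path of links along which the labels first rise and then fall. Either part of the path may be empty. We may take the path self-avoiding. Since $\int q_t(0,y)\,dy=Rt^\beta$, counting paths gives
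\[ \Ex|\CC(B)|\le u\lambda(B)\sum_{k,l\ge0}\frac{(uRt^\beta)^{k+l}}{k!\,l!}<\infty . \]
So \eqref{death} has a unique solution, and up to time $t$ the holdings in $B$ with labels at most $u$ are determined by the finite set $\CC(B)$.

Let $\zeta_t$ count the positions of the tokens that are alive at time $t$, meaning $T_v>t$. Let $\zeta^u_t$ count only those with label at most $u$. Let $\Pi_t$ have a point $(x,u_v)$ for each token $v$, where $x$ is the position of its holder at time $t$. Define the money by
\begin{equation}\label{money}
\eta_t=\lim_{u\to\infty}u^{-1}\Pi_t(\,\cdot\times(0,u])
\end{equation}
when the limit exists. For a probability measure $\mu$, listing the tokens in order of label gives the construction of the metric coalescent in section 2 of \cite{Lanoue}. It is shown there that every living token holds positive mass, so $\zeta_t$ is the measure in Theorem \ref{T3}.

The next lemma is the Poisson form of Lemmas 2.3 and 2.5 of \cite{ALS}.

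\begin{lemma}\label{L:cox}
Suppose $\mu$ has finite support. Then $\eta$ is the CG process started from $\mu$. Given $(\eta_r,r\le t)$, the process $\Pi_t$ is Poisson with intensity $\eta_t(dx)\,du$.
\end{lemma}

\begin{proof}
Use induction over games. The clocks between living tokens have not rung, so the next game occurs at rates that depend only on which sites are occupied. Suppose the two players hold independent Poisson sets of labels, with rates $a$ and $a'$. The union is Poisson with rate $a+a'$. Independently of the union, its lowest point belongs to the first player with probability $a/(a+a')$.
\end{proof}

Whenever this Poisson property holds, the living token at $x$ has an exponential label of rate $\eta_t\{x\}$, independently over atoms $x$. Hence
\begin{equation}\label{laplace}
\Ex\,\zeta_t^u(B)=\Ex\sum_{x\in B}\big(1-e^{-u\eta_t\{x\}}\big).
\end{equation}
So large labels correspond to small fortunes.

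\subsection{Comparison with the Kingman coalescent}

Write $N_u(Q,s)$ for the number of tokens in $Q$ with label greater than $u$ that are alive at time $s$.

\begin{lemma}\label{L:king}
Let $Q$ be bounded, with $\nu\ge\kappa>0$ on $Q\times Q$, and let $u\ge0$. Given $\FF_u$ and all positions and labels, the mean of $N_u(Q,s)$ is at most $1+2/(\kappa s)$.
\end{lemma}

\begin{proof}
By monotone convergence we may discard the labels above some finite level. Reveal the remaining clocks as time runs. When the count is $N$, it decreases at rate at least $\kappa N(N-1)/2$. By Jensen's inequality its mean $n(s)$ satisfies $n'\le-\kappa n(n-1)/2$. Thus $(n-1)'\le-\kappa(n-1)^2/2$ while $n>1$.
\end{proof}

In particular, a cube of side $s^{1/\alpha}$ contains on average at most $C$ living tokens at time $s$. If $\alpha>d$, then covering dyadic annuli by such cubes gives
\begin{equation}\label{far}
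\Ex\sum_{w:\,|x_w-x|\ge r}\phi(x,x_w)\one\{T_w>s\}\le Cs^{-\beta}r^{d-\alpha}
\qquad(r\ge s^{1/\alpha}).
\end{equation}
This also holds given all positions and labels. The right side is integrable at $s=0$.

\subsection{Adding a token}

For $s\le t$, define the $\FF_u$-measurable \emph{hazard}
\[ A_u(x;s,t)=\sum_{w:\,u_w\le u}\nu(x,x_w)\,(T_w\wedge t-s)_+ . \]
It is nondecreasing in $u$.

\begin{lemma}\label{L:add}
For bounded $Q$ and $0<s\le t$,
\begin{align*}
\Ex[N_u(Q,t)\mid\FF_u]&=\Ex\Big[\int_u^\infty\!\!\int_Qe^{-A_{u'}(x;0,t)}\mu(dx)\,du'\ \Big|\ \FF_u\Big],\\
\Ex[N_u(Q,t)\mid\FF_u]&\le\Ex[N_u(Q,s)\mid\FF_u]\ \sup_{x\in Q}e^{-A_u(x;s,t)} .
\end{align*}
\end{lemma}

\begin{proof}
A token added at $(x,u')$ does not affect lower tokens. It is alive at $t$ when its clock with each lower token $w$ is at least $T_w\wedge t$. This has conditional probability $e^{-A_{u'}(x;0,t)}$, which gives the identity.

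For the inequality, condition on $\FF_u$, on all tokens, and on the other clocks observed up to time $s$. Consider a token $v$ with label above $u$ that is alive at $s$. Its clocks with the living tokens of label at most $u$ have not rung, and their residual times are independent exponentials. So $v$ escapes those tokens until time $t$ with probability $e^{-A_u(x_v;s,t)}$.
\end{proof}

\subsection{Product moments}

The following identity is the discrete form of Theorem \ref{T2}(ii). The cases $|A|=1,2$ appear in \cite{ALS}, and Mano \cite{Mano} has a moment duality for a related diffusion.

\begin{lemma}\label{L:prod}
Consider a CG process with finitely many agents and arbitrary rates. For every set $A$ of agents,
\[ \exp\Big(t\sum_{\{i,j\}\subseteq A}\nu_{ij}\Big)\prod_{i\in A}X_i(t) \]
is a martingale.
\end{lemma}

\begin{proof}
A meeting within $A$ leaves the product equal to zero. A meeting that involves exactly one member of $A$ preserves its conditional mean, because the game is fair. Other meetings do not affect it.
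\end{proof}

For example, give the edges of a finite graph rate one, and start from unit fortunes. Then $\Ex\prod_i(1+zX_i(\infty))$ is the independence polynomial of the graph. This is a randomized form of the weight-shifting argument of Motzkin and Straus \cite{MS}.

\section{The setting $\alpha>d$}

Call a sequence of models $(\mu_n,\nu_n)$, with a common $b$, \emph{approximating} if
\begin{itemize}
\item each $\mu_n$ is finite, and $\mu_n\to\lambda$ vaguely;
\item $\nu_n/\phi\to1$ uniformly on $\{|x-y|\ge\eps\}$, for every $\eps>0$.
\end{itemize}
Nothing is assumed about the growth of $\mu_n$ at infinity. A superscript $n$ refers to the $n$th model, and its absence to the Lebesgue model.

\subsection{Tokens with small labels}

\begin{lemma}\label{L:local}
For an approximating sequence and fixed $u$, the pairs $(\Pi^n_s,\zeta^{n,u}_s)$ converge in distribution to $(\Pi_s,\zeta_s^u)$, jointly at any finite set of times.

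Moreover, given a ball $B$ and $t,\eps>0$, there is a ball $B'$ with the following property. For large $n$, with probability at least $1-3\eps$, deleting the tokens outside $B'$ does not change $\Pi^n_s$ on $B\times(0,u]$ or $\zeta^{n,u}_s$ on $B$, for any $s\le t$.
\end{lemma}

\begin{proof}
Consider only labels up to $u$, and write $B_L$ for the ball of radius $L$ about the origin. Choose $L\ge t^{1/\alpha}$ so that $B\subseteq B_L$ and, in the Lebesgue model, $\CC(B)$ lies in $B_L$ with probability at least $1-\eps$. Let $B'=B_{L'}$ with $L'\ge2L$. Call a game \emph{long} if it is played by time $t$ between a token in $B_L$ and a token outside $B'$. By \eqref{far}, the expected number of long games in the $n$th model is at most
\[ Cu\,\mu_n(B_L)\,t^{1-\beta}(L')^{d-\alpha}. \]
Fix $L'$ so that this is less than $\eps$ for all $n$.

Now restrict all the models to $B'$. We can couple the restricted models so that, for large $n$, they have the same finite number of tokens with the same labels, and so that the positions and clocks converge. The limiting clocks are almost surely distinct and avoid any given finite set of times. So for large $n$ the same games are played in the same order, and the restricted models converge. Let $\CC_n$ be the set $\CC(B)$ computed in the restricted $n$th model. For large $n$ it lies in $B_L$ with probability at least $1-2\eps$.

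Suppose that it does, and that the full $n$th model has no long game. Any token in $B'$ that is linked to a member of $\CC_n$, and has a lower label than that member, is itself a member. By induction on labels, the members die up to time $t$ at the same times, and to the same opponents, in the full and restricted models. A token that reaches $B$ does so by a chain of games. Read backwards from $B$, this chain is a path of links with rising labels. It contains no long game, so it stays in $\CC_n$. Hence the restriction changes nothing in $B$.

The same conclusion holds in the Lebesgue model when $\CC(B)$ lies in $B_L$. Since $B$, $u$ and $\eps$ are arbitrary, the convergence follows.
\end{proof}

\subsection{Tokens with large labels}

\begin{proposition}\label{P:main}
There are constants $C,\delta>0$ with the following property. Let $K\ge1$ be an integer, and suppose a model satisfies

\noindent (H1) $\frac12\lambda(Q)\le\mu(Q)\le2\lambda(Q)$ for every dyadic cube $Q\subseteq Q^*:=[-1,2)^d$ of side $4^{-K}$;

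\noindent (H2) $|\nu(x,y)/\phi(x,y)-1|\le1/K$ whenever $|x-y|\ge4^{-K}$.

\noindent Then $\Ex\,N_{2^{dK}}(Q_0,1)\le C2^{-\delta K}$.
\end{proposition}

\begin{proof}
By Lemma \ref{L:king} we may assume that $K$ is large. The length, time and label belonging to generation $k$ are
\[ r_k=2^{-k},\qquad s_k=r_k^\alpha,\qquad \theta_k=r_k^{-d}. \]
Define the random measure $\sigma(dx,du)=e^{-A_u(x;0,1)}\mu(dx)\,du$. By Lemma \ref{L:add}, we must bound $\Ex\,\sigma(Q_0\times(\theta_K,\infty))$. For a dyadic cube $Q\subseteq Q_0$ of side $r_k$, with $1\le k\le K$, put
\begin{gather*}
\sigma^+(Q)=\sigma(Q\times(\theta_k,\infty)),\qquad
\sigma^-(Q)=\sigma(Q\times(\theta_{k-1},\theta_k]),\\
H(Q)=\sup_{x\in Q}e^{-A_{\theta_k}(x;s_k,1)} .
\end{gather*}
Both $\sigma^-(Q)$ and $H(Q)$ are $\FF_{\theta_k}$-measurable. Lemmas \ref{L:king} and \ref{L:add} give
\begin{equation}\label{box}
\Ex[\sigma^+(Q)\mid\FF_{\theta_k}]\le C_0H(Q).
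\end{equation}
Call $Q$ \emph{good} if $H(Q)\le\Lambda\sigma^-(Q)$. The constant $\Lambda$ will be chosen in Step 3.

\medskip\noindent
\emph{Step 1: each good cube costs a constant factor.}
Let $\GG_j$ be the set of good cubes that are strictly contained in exactly $j-1$ good cubes. Put
\[ e_j=\Ex\sum_{Q\in\GG_j}\sigma^+(Q)\quad(j\ge1),\qquad
e_0=\Ex\,\sigma(Q_0\times(0,\infty))\le C . \]
For $Q$ of side $r_k$, the event $\{Q\in\GG_j\}$ belongs to $\FF_{\theta_k}$. So \eqref{box} gives
\[ e_j\le C_0\Lambda\,\Ex\sum_{Q\in\GG_j}\sigma^-(Q). \]
The sets $Q\times(\theta_{k-1},\infty)$, for $Q\in\GG_j$, are disjoint. Each lies inside one of the sets counted by $e_{j-1}$, because a strictly larger cube has generation at most $k-1$. Hence $e_j+e_j/(C_0\Lambda)\le e_{j-1}$, and
\begin{equation}\label{geom}
e_j\le C\Big(\frac{C_0\Lambda}{1+C_0\Lambda}\Big)^j .
\end{equation}

\medskip\noindent
\emph{Step 2: two exceptional events.}
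From now on, sums run over tokens with label at most $\theta_K$, and $t_w=T_w\wedge1$. Let $x_0$ be the center of $Q_0$. The early effect of remote tokens is measured by
\[ W=\sum_{w:\,x_w\notin Q^*}\phi(x_0,x_w)\,(t_w\wedge s_{\lceil K/2\rceil}). \]
Integrating \eqref{far} over time gives
\begin{equation}\label{W}
\Pr(W>1)\le\Ex W\le C2^{-(\alpha-d)K/2}.
\end{equation}

Next fix a cube $Q$ of side $r_K$, with center $z$. Put $D(y)=\max(|y-z|,r_K)$ and $D_w=D(x_w)$. The crowding at generation $k$ is
\[ h_k=\sum_{w:\,x_w\in Q^*,\ u_w\le\theta_k}\min\{1,(r_k/D_w)^\alpha\}. \]
Let $j\ge1$ be the least index with $u_w\le\theta_j$. A token $w$ at $y\in Q^*$ contributes to $\sum_{k=1}^Kh_k$ an amount $g_j(y)$, where
\[ g_j(y)\le C(r_j/D(y))^\alpha\ \text{ if } D(y)\ge r_j,\qquad
g_j(y)\le C+\log_2(r_j/D(y))\ \text{ otherwise}. \]
By (H1), $\mu(\{y\in Q^*:D(y)\le r\})\le Cr^d$ for every $r>0$. Summing over dyadic annuli, and using $\alpha>d$ and $e^{1/2}<2$, we get
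\[ \int_{Q^*}(e^{g_j/2}-1)\,d\mu
\le C\sum_{i\ge0}2^{-i\alpha}(2^ir_j)^d+C\sum_{i\ge0}e^{i/2}(2^{-i}r_j)^d\le Cr_j^d . \]
The labels with index $j$ form an interval of length at most $r_j^{-d}$. The exponential formula for Poisson processes now gives $\Ex\exp(\frac12\sum_kh_k)\le e^{CK}$. So there is a constant $C_1$ such that
\begin{equation}\label{crowd}
\Pr\Big(\sum_{k=1}^Kh_k>C_1K\Big)\le4^{-dK}.
\end{equation}
Call $Q$ \emph{crowded} when this event occurs.

\medskip\noindent
\emph{Step 3: many generations are good.}
We claim that $\Lambda$ can be chosen so that the following holds.
\begin{quote}
If $W\le1$, $Q$ is not crowded and $H(Q)\ge4^{-dK}$, then $Q$ is contained in at least $K/4$ good cubes.
\end{quote}
Under these conditions, some $x\in Q$ has $A_{\theta_K}(x;s_K,1)\le2dK$. Also $\nu(x,x_w)\ge cD_w^{-\alpha}$ for every $w$. Writing $t_w=(t_w-s_K)_++t_w\wedge s_K$, we obtain
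\[ \Sigma:=\sum_wt_wD_w^{-\alpha}\le CA_{\theta_K}(x;s_K,1)+h_K+CW\le CK . \]
Distribute this total among the generations by setting
\[ o_k=\sum_wt_wD_w^{-\alpha}\min\{(D_w/r_k)^\alpha,\ r_k/D_w\}. \]
For each $w$ the minimum has bounded sum over $k$, so $\sum_ko_k\le C\Sigma$. Thus $\sum_{k=1}^K(h_k+o_k)\le CK$. It follows that at least $K/4$ values of $k\in[K/2,K]$ satisfy $h_k+o_k\le C_2$, for a constant $C_2$. Fix one of them, and let $Q'\supseteq Q$ be the dyadic cube of side $r_k$. We show that $Q'$ is good.

Put $\gamma=2\,\mathrm{diam}(Q_0)+2$. Call a token with label at most $\theta_k$ \emph{near} if $D_w\le\gamma r_k$, and \emph{distant} otherwise. Since $K$ is large, the near tokens lie in $Q^*$, so there are at most $\gamma^\alpha C_2$ of them. Split $Q'$ into dyadic cubes of side $r_{k+p}$, where $p$ is a constant with $2^{pd}\ge2\cdot3^d\gamma^\alpha C_2$. Discard each one that equals or touches a dyadic cube of this side containing a near token. Let $E$ be the union of the rest. Then $\lambda(E)\ge r_k^d/2$. Since $k+p\le2K$, (H1) gives $\mu(E)\ge r_k^d/4$.

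Take $x'\in E$ and $x''\in Q'$. Every near token is at distance at least $cr_k$ from $x'$, so
\[ \sum_{w\ \mathrm{near}}\nu(x',x_w)\,t_w\le C\sum_{w\ \mathrm{near}}t_wr_k^{-\alpha}\le Co_k . \]
For a distant token, both $|x'-x_w|$ and $|x''-x_w|$ lie between $D_w/2$ and $2D_w$. By (H2),
\[ \nu(x',x_w)\,t_w-\nu(x'',x_w)(t_w-s_k)_+
\le CD_w^{-\alpha}\Big[t_w\Big(\frac{r_k}{D_w}+\frac1K\Big)+t_w\wedge s_k\Big]. \]
The sum of the right side over distant tokens is at most $C(o_k+\Sigma/K+h_k+W)$, which is bounded. We have shown that
\[ A_{\theta_k}(x';0,1)\le A_{\theta_k}(x'';s_k,1)+C_3\qquad(x'\in E,\ x''\in Q'). \]
Since $A_u$ is nondecreasing in $u$,
\[ \sigma^-(Q')\ge(\theta_k-\theta_{k-1})\,\mu(E)\,e^{-C_3}H(Q')\ge\tfrac18e^{-C_3}H(Q'). \]
So the claim holds with $\Lambda=8e^{C_3}$.

\medskip\noindent
\emph{Step 4: conclusion.}
We bound the mean of $\sum_Q\sigma^+(Q)$, where the sum is over the $2^{dK}$ cubes of side $r_K$. By Step 3, three contributions cover all cases.
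\begin{itemize}
\item The event $\{W>1\}$ belongs to $\FF_{\theta_K}$. By Lemmas \ref{L:king} and \ref{L:add} and by \eqref{W}, it contributes at most $C2^{-(\alpha-d)K/2}$.
\item By \eqref{box} and \eqref{crowd}, the cubes that are crowded or have $H(Q)<4^{-dK}$ contribute at most $2C_0\,2^{dK}4^{-dK}$.
\item The cubes contained in at least $K/4$ good cubes contribute at most $e_{\lceil K/4\rceil}$, which is bounded by \eqref{geom}.
\end{itemize}
Each bound is exponentially small in $K$.
\end{proof}

An approximating sequence satisfies (H1) and (H2) for each fixed $K$ once $n$ is large. This remains true after translating and rescaling the models. Hence, for every $t>0$ and bounded $B$,
\begin{equation}\label{UI}
\lim_{u\to\infty}\limsup_n\Ex\,N^n_u(B,t)=0 .
\end{equation}

\subsection{The limit process}

\begin{proposition}\label{P:fdd}
(i) For any approximating sequence and $t>0$, we have $\zeta^n_t\to_d\zeta_t$, jointly with the convergence in Lemma \ref{L:local}. Also $\Ex\,\zeta^n_t(Q_0)\to\Ex\,\zeta_t(Q_0)$ and $\Ex\,\zeta^{n,u}_t(Q_0)\to\Ex\,\zeta^u_t(Q_0)$.

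\noindent (ii) In the Lebesgue model the limit \eqref{money} exists, and the Poisson property of Lemma \ref{L:cox} holds. For $t>0$, the support of $\eta_t$ is locally finite and is counted by $\zeta_t$.

\noindent (iii) If each $\mu_n$ has finite support, then $(\eta^n_t,\zeta^n_t)\to_d(\eta_t,\zeta_t)$, jointly at any finite set of positive times.
\end{proposition}

\begin{proof}
The variables $\zeta^{n,u}_t(Q_0)$ are dominated by Poisson variables of bounded mean. So (i) follows from Lemma \ref{L:local} and \eqref{UI}.

Take an approximating sequence with finite supports. Since $\Ex\,\eta^n_t=\mu_n$, the measures $\eta^n_t$ are tight. Fix finitely many times, and pass to a subsequence along which $(\eta^n_t,\Pi^n_t,\zeta^n_t)$ converge jointly at these times. Let $t$ be one of them, and let $F$ be a bounded continuous function of the money at those of the times that are at most $t$. For continuous $h\ge0$ of compact support, Lemma \ref{L:cox} says that
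\[ \Ex\big[Fe^{-\Pi^n_t(h)}\big]=\Ex\Big[F\exp\Big(-\iint(1-e^{-h})\,d\eta^n_t\,du\Big)\Big]. \]
This identity passes to the limit. So $\Pi_t$ is conditionally Poisson, and the law of large numbers identifies the limit of $\eta^n_t$ as \eqref{money}. In particular the joint limit does not depend on the subsequence.

Finally, $\zeta_t$ is locally finite by Lemma \ref{L:king}. The points of $\Pi_t$ lie above the points of $\zeta_t$, with at least one above each. So the Poisson property forces $\eta_t$ and $\zeta_t$ to have the same support.
\end{proof}

By \eqref{far}, after any time $t_0>0$ the tokens in a bounded set play games at a finite total rate. So $\Pi_t$ is locally a step function of $t>0$, and \eqref{money} defines $\eta_t$ at all times simultaneously.

Put $c_*=\Ex\,\zeta_1(Q_0)$. This is finite by Lemma \ref{L:king}, and positive because a token may have no link to a lower one. The mass $M$ of a \emph{typical atom} is defined by
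\[ \Ex\,h(M)=c_*^{-1}\,\Ex\sum_{x\in Q_0:\ \eta_1\{x\}>0}h(\eta_1\{x\}), \]
and $Z=c_*M$.

\begin{proof}[Proof of Theorem \ref{T2}]
(i) Given $(\eta_r,r\le s)$, the process $\Pi_s$ is Poisson with intensity $\eta_s(dx)\,du$. Given also $\Pi_s$, the residual clocks between living tokens are independent exponentials. So after time $s$ we see the token process started from $\eta_s$. Translation invariance is clear. The scaling is induced by $(x,u,\tau)\mapsto(x/a,a^du,\tau/a^\alpha)$.

(ii) By monotone convergence we may take $g$ bounded with bounded support. Sum $g$ over $k$-tuples of distinct living tokens with labels at most $u$, and compute the mean in two ways. By the Poisson property, the mean is
\[ \Ex\sum_{\mathrm{distinct}}g(x_1,\dots,x_k)\prod_i\big(1-e^{-u\eta_t\{x_i\}}\big). \]
By the Mecke formula, it is the integral of $g$ against the probability that $k$ added tokens, with labels in $(0,u]$, are all alive at $t$. Except with probability at most $kuRt^\beta$, the added tokens have no links to other tokens. In that case they all survive exactly when none of their mutual clocks has rung. This has probability $\exp(-t\sum_{i<j}\phi(x_i,x_j))$. Divide by $u^k$ and let $u\downarrow0$, using monotone convergence in the first expression.

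(iii) Let $p(u)$ be the probability that a token added at the origin with label $u$ is alive at time $1$. The Mecke formula and \eqref{laplace} give $\int_0^up=c_*\Ex(1-e^{-uM})$. Hence $p(u)=c_*\Ex[Me^{-uM}]$.

We expand $p$ at $u=0$, indexing clocks by positions. Let $J$ count the lower tokens $w$ whose clock with the added token is less than $T_w\wedge1$. Then $J$ is dominated by a Poisson variable of mean $uR$, so
\[ p(u)=\Pr(J=0)=1-\Ex J+\tfrac12\Ex J(J-1)+O(u^3). \]
Configurations that involve three or more lower tokens contribute $O(u^3)$. Therefore
\begin{align*}
\Ex J&=uR-\frac{u^2}2\iint\Pr(\tau_{yy'}<\tau_{0y}\le1)\,dy\,dy'+O(u^3),\\
\Ex J(J-1)&=u^2R^2-u^2\iint\Pr(\tau_{0y}\le1,\ \tau_{yy'}<\tau_{0y'}\le1)\,dy\,dy'+O(u^3).
\end{align*}
In each integral, translation invariance lets us exchange the two clocks being compared. So the first integral is $R^2/2$ and the second is $\Delta/2$. Thus
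\[ p(u)=1-uR+\tfrac14(3R^2-\Delta)u^2+O(u^3). \]
An expansion of a Laplace transform at zero gives the corresponding moments. So $c_*\Ex M=1$, $c_*\Ex M^2=R$ and $c_*\Ex M^3=(3R^2-\Delta)/2$.

Finally, \eqref{laplace} and Proposition \ref{P:main} give $c_*\Ex\exp(-2^{dK}M)\le C2^{-\delta K}$ for every $K$. This implies the bound on $\Pr(Z\le z)$, with a new $\delta$.
\end{proof}

By scaling, $\Ex\sum_xg(x)^2\eta_t\{x\}^2=Rt^\beta\int g^2$. Combining this with the cases $k=1,2$ of Theorem \ref{T2}(ii) gives $\Ex\,\eta_t=\lambda$ and
\begin{equation}\label{var}
\var\,\eta_t(g)=\tfrac12\iint(g(x)-g(y))^2q_t(x,y)\,dx\,dy\le2Rt^\beta\int g^2 .
\end{equation}
In particular the money is hyperuniform: for fixed $t$, the amount in a ball of radius $r$ has variance $o(r^d)$.

\subsection{The lattice}

\begin{proof}[Proof of Theorem \ref{T1}]
(i) Take any sequence $\ell_n\to\infty$. Since $\sup_i\sum_j\nu_{ij}<\infty$, the history of finitely many agents over a finite time almost surely depends on finitely many meetings. So we may replace the $n$th process by the process on a finite box. We choose the box so large that, on every bounded region of rescaled space and time, the two processes agree with probability $1-o(\ell_n^{-d})$. Let $\mu_n$ be the rescaled initial money in the box. Let $\nu_n$ be the rescaled rates, extended by $\phi$ off the lattice. This is an approximating sequence with finite supports. By Proposition \ref{P:fdd}, it remains only to prove tightness of $\eta^n$.

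It suffices to show that $Y^n_t=\eta^n_t(g)$ is tight for each continuous $g\ge0$ of compact support \cite[Theorem 16.27]{Kall}. By Lemma \ref{L:prod}, $Y^n$ is a nonnegative martingale. We use Aldous's criterion \cite[Theorem 16.11]{Kall}. It requires that $Y^n_{S_n+h_n}-Y^n_{S_n}\to0$ in probability, for all uniformly bounded stopping times $S_n$ and all $h_n\downarrow0$.

Fix $t_0>0$. Doob's inequality gives
\[ \Pr\Big(\sup_{t\le2t_0}|Y^n_t-Y^n_0|>\eps\Big)\le\eps^{-1}\Ex|Y^n_{2t_0}-Y^n_0|
=2\eps^{-1}\Ex(Y^n_0-Y^n_{2t_0})_+ . \]
As $n\to\infty$, the last expectation converges to $\Ex(\lambda(g)-\eta_{2t_0}(g))_+$. By \eqref{var}, this is small when $t_0$ is small. That deals with the event $\{S_n<t_0\}$.

After time $t_0$, the total rate of games involving an agent in the support of $g$ is at most its value $V_n$ at time $t_0$. The variables $V_n$ are tight. For opponents within a fixed distance, this holds because $\zeta^n_{t_0}$ converges to a simple point process. For more remote opponents it follows from \eqref{far}. So the probability that $S_n\ge t_0$ and $Y^n$ jumps during $(S_n,S_n+h_n]$ is at most $\Ex\min(1,h_nV_n)$, which tends to zero. This proves tightness.

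(ii) By the ergodic theorem, $\eta^\ell_0\to\lambda$ almost surely. Put $\ell=t^{1/\alpha}$, and condition on the initial fortunes. By Proposition \ref{P:fdd}(i) and \eqref{laplace}, the conditional means of
\[ \zeta^\ell_1(Q_0)\qquad\text{and}\qquad\sum_{x\in Q_0}\big(1-e^{-u\eta^\ell_1\{x\}}\big) \]
converge to $c_*$ and $c_*\Ex(1-e^{-uM})$. They are bounded by Lemma \ref{L:king}, so the unconditional means have the same limits. By stationarity, those means are asymptotic to
\[ t^\beta\rho(t)\qquad\text{and}\qquad t^\beta\rho(t)\,\Ex\big[1-\exp(-ut^{-\beta}X^*(t))\big]. \]
Hence $t^\beta\rho(t)\to c_*$ and $t^{-\beta}X^*(t)\to_dM$.
\end{proof}

\subsection{The metric coalescent}

\begin{proof}[Proof of Theorem \ref{T3}(i)]
Put $\ell=t^{1/\alpha}$ and $Y_t(x)=\zeta_t(x+\ell Q_0)$. Lemma \ref{L:king} gives $\Ex Y_t(x)\le C$. For $x\notin S$ we have $Y_t(x)=0$ for small $t$.

For almost every $x\in S$, Lebesgue's differentiation theorem gives
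\[ \frac{\mu(x+\ell\,\cdot)}{f(x)\ell^d}\to\lambda . \]
Multiplying $\mu$ by a constant only rescales the labels. So Proposition \ref{P:fdd}(i) shows that $Y_t(x)$ converges, in distribution and in its mean, to $Y$, the count of the Lebesgue model in $Q_0$ at time $1$. For two distinct such points the limits are independent. Indeed, by \eqref{UI} and Lemma \ref{L:local}, the two counts agree with probability close to one with functions of the token processes in two disjoint balls of radius $O(\ell)$.

For each $k$, dominated convergence applied to the first two moments now gives
\[ \int g(x)\,(Y_t(x)\wedge k)\,dx\to\Ex(Y\wedge k)\int_Sg\,dx\qquad\text{in }L^2 . \]
Also $\Ex\int(Y_t(x)-k)_+\,dx\to\lambda(S)\,\Ex(Y-k)_+$, which is small for large $k$. So $\int gY_t\,dx\to c_*\int_Sg\,dx$ in $L^1$. By uniform continuity of $g$ near $S$, the left side differs from $\ell^d\zeta_t(g)$ by $o(1)\,\ell^d\zeta_t(S)$, which tends to zero in $L^1$.
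\end{proof}

\section{The setting $\alpha\le d$}\label{sec:mf}

Here $\nu=\phi$, and $\mu$ is as in Theorem \ref{T3}(ii) and (iii). Constants may now depend on $\mu$. Put
\[ \begin{array}{lll}
R_t=t, & k(x,dy)=\phi(x,y)\,\mu(dy) &\quad(\alpha<d),\\[2pt]
R_t=t\log(1/t), & k(x,dy)=\omega f(x)\,\delta_x(dy) &\quad(\alpha=d).
\end{array} \]
Integrating in polar coordinates shows that, as $t\downarrow0$,
\begin{equation}\label{eps}
\sup_x\int q_t(x,y)\,\mu(dy)\le CR_t,\qquad
\eps_t:=R_t^{-1}\sup_x\int q_t(x,y)^2\mu(dy)\to0 .
\end{equation}
Let $U$ solve
\begin{equation}\label{mf}
U(x,as)=\int_0^a\!\!\int_0^s\!\!\int e^{-U(y,a's')}\,k(x,dy)\,ds'\,da' .
\end{equation}
For $\alpha<d$ this is \eqref{Liou}. It has a unique continuous solution by Picard iteration, since $\sup_xk(x,S)<\infty$. For $\alpha=d$ the solution is $e^{-U(x,z)}=(1+\omega f(x)z/2)^{-2}$.

Write $m_K(dx)=\mu(dx)\int_0^Ke^{-U(x,z)}dz$, and $m=m_\infty$. For $\alpha=d$, the measure $m$ is $2/\omega$ times Lebesgue measure on $S$. So both remaining parts of Theorem \ref{T3} assert that $R_t\zeta_t(g)\to m(g)$.

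\subsection{Tokens with small labels}

In this subsection $K$ is fixed, $u=K/R_t$, and constants may depend on $K$. Links are defined as before, using $u$ and $t$.

\begin{lemma}\label{L:indep}
Add tokens $v,v'$ at $y,y'\in S$, with labels at most $u$. The law of $(T_v\wedge t,T_{v'}\wedge t)$ is within $C(q_t(y,y')+\eps_t)$, in total variation, of the product of the laws obtained by adding each token alone.
\end{lemma}

\begin{proof}
Ignoring $v'$, let $\DD$ be the set reached from $v$ by paths of links with falling labels. Explore it by repeatedly revealing all lower tokens linked to a token already found. Given the result, the unrevealed tokens form a Poisson process. Its intensity has been reduced by a fraction at most $\sum_{w\in\DD}q_t(x_w,\cdot)$. Restore the missing intensity with independent \emph{spare} tokens, which have new clocks. Let $\DD'$ be the corresponding set grown from $v'$ among the unrevealed and spare tokens. It is independent of $\DD$, and has the law obtained by adding $v'$ alone.

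The two true death times, truncated at $t$, are those computed in $\DD$ and $\DD'$, unless $\DD'$ contains a spare token or an unexamined clock links $\DD'$ to $\DD$. The probability of these exceptions is at most
\[ 2\,\Ex\sum_{w\in\DD,\ w'\in\DD'}q_t(x_w,x_{w'}). \]
The pair $(v,v')$ contributes $q_t(y,y')$ to the sum. In any other pair, one of the two tokens has a predecessor on its path. Integrate over the position and label of that token. By Cauchy--Schwarz this gives a factor at most $uR_t\eps_t=K\eps_t$. By \eqref{eps} and path counting, both sets have bounded mean size. So the other pairs contribute at most $C\eps_t$.
\end{proof}

\begin{lemma}\label{L:lln}
Fix $s\in(0,1]$. Let $g_t$ be functions with $\int|g_t|\,d\mu$ bounded and $R_t\int g_t^2\,d\mu\to0$. Suppose they are either uniformly bounded, or supported in a fixed compact subset of the interior of $S$. Then
\[ R_t\,\zeta^u_{st}(g_t)-s^{-1}m_{Ks}(g_t)\to0\qquad\text{in }L^2 . \]
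\end{lemma}

\begin{proof}
Let $P_t(x,a,s)$ be the probability that a token added at $x$, with label $a/R_t\le u$, is alive at time $st$. Then $P_t=\Ex\prod_w(1-\xi_w)$, where $\xi_w=q_{T_w\wedge st}(x,x_w)$ and $w$ runs over the lower tokens. By \eqref{eps}, $\Ex\sum\xi_w^2\le K\eps_t$. By Lemma \ref{L:indep},
\[ \var\Big(\sum_w\xi_w\Big)\le K\eps_t+Cu^2\iint q_t(x,y)q_t(x,y')\big(q_t(y,y')+\eps_t\big)\mu(dy)\mu(dy')\le C\eps_t . \]
So $P_t=\exp(-\Ex\sum\xi_w)+o(1)$, uniformly. That is,
\begin{equation}\label{approx}
P_t(x,a,s)=\exp\Big(-\int_0^a\!\!\int_0^s\!\!\int P_t(y,a',s')\,k_{t,s'}(x,dy)\,ds'\,da'\Big)+o(1),
\end{equation}
where $k_{t,s}(x,dy)=R_t^{-1}t\,\phi(x,y)e^{-st\phi(x,y)}\mu(dy)$.

The mass of $k_{t,s}(x,\cdot)$ is at most $C(1+\log(1/s))$, which is integrable in $s$. If $\alpha<d$, then $k_{t,s}(x,\cdot)\to k(x,\cdot)$ in total variation, uniformly in $x$. If $\alpha=d$ and $x$ is interior to $S$, then $k_{t,s}(y,\cdot)\to k(x,\cdot)$ weakly as $t\to0$ and $y\to x$.

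Let $G(a,s)$ be the upper limit of $|P_t(y,a,s)-e^{-U(y,as)}|$ as $t\to0$. We take the supremum over $y\in S$ in the first case, and let $y\to x$ in the second. Comparing \eqref{mf} with \eqref{approx}, and using Fatou's lemma, gives
\[ G(a,s)\le C\int_0^a\!\!\int_0^sG(a',s')\,ds'\,da' . \]
Since $G\le1$, iteration gives $G=0$. So $P_t(x,a,s)\to e^{-U(x,as)}$, locally uniformly in the interior of $S$.

The mean of $R_t\zeta^u_{st}(g_t)$ is $\int g_t(x)\int_0^KP_t(x,a,s)\,da\,\mu(dx)$, which is therefore $s^{-1}m_{Ks}(g_t)+o(1)$. By Lemma \ref{L:indep} and \eqref{eps}, its variance is at most $CR_t\int g_t^2\,d\mu+C\eps_t(\int|g_t|\,d\mu)^2$, which tends to zero.
\end{proof}

\subsection{Tokens with large labels}

By Lemma \ref{L:lln} with $s=1$, Theorem \ref{T3}(ii) and (iii) will follow once we know that $m$ is finite and that
\begin{equation}\label{tail}
\lim_{K\to\infty}\limsup_{t\to0}R_t\,\Ex\,N_{K/R_t}(S,t)=0 .
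\end{equation}
The quantity under the limit is nonincreasing in $K$. So it is enough to make it arbitrarily small for suitable $K$. As before, $u=K/R_t$.

\paragraph{The case $\alpha<d$.}
On $S\times S$ we have $\phi\ge\kappa>0$. Lemmas \ref{L:king} and \ref{L:lln} then give $m(S)\le2/\kappa$. We first show that the potential $V(x)=\int\phi(x,y)\,m(dy)$ is at least $1$ everywhere on $S$.

By \eqref{Liou}, $z\partial_zU(x,z)=\int\phi(x,y)\,m_z(dy)\le V(x)$. So $V(x)<1$ would force $\int_0^\infty e^{-U(x,z)}dz=\infty$. Since $m$ is finite, $V\ge1$ almost everywhere on $S$. Now take any $x\in S$ with $V(x)<\infty$. The set $S\cap B(x,r)$ has volume at least $cr^d$ for small $r$. So the average of $\phi(\cdot,y)$ over this set is at most $C\phi(x,y)$, and it tends to $\phi(x,y)$ as $r\to0$. Dominated convergence gives $V(x)\ge1$.

Fix a small $\eps>0$. By monotone convergence and compactness there is an $L$ such that
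\[ \int(\phi(x,y)\wedge L)\,m_L(dy)\ge1-\eps\qquad\text{for all }x\in S . \]
Put $\theta=e^{-1/\eps}$ and $K=L/\theta$. Apply Lemma \ref{L:lln} to the functions $\phi(x,\cdot)\wedge L$, for $x$ in a fine finite subset of $S$ and $s$ in a fine finite subset of $[\theta,1]$. These functions are uniformly continuous in $x$, and $\zeta^u_r$ is nonincreasing in $r$. It follows that the $\FF_u$-measurable event
\[ \zeta^u_r(\phi(x,\cdot))\ge(1-2\eps)/r\qquad\text{for all }x\in S\text{ and }r\in[\theta t,t] \]
has probability tending to one.

On this event, each token with label above $u$ is killed by tokens with labels at most $u$ at rate at least $(1-2\eps)/r$. The tokens with labels above $u$ also kill one another, as in Lemma \ref{L:king}. So $n(r)=\Ex[N_u(S,r)\mid\FF_u]$ satisfies
\[ n'\le-\frac{1-2\eps}r\,n-\frac\kappa2\,n(n-1)\qquad\text{on }[\theta t,t]. \]
For small $t$, the function $y(r)=rn(r)$ therefore satisfies $ry'\le3\eps y-\kappa y^2/2$. Thus $ry'\le-\kappa y^2/4$ whenever $y\ge12\eps/\kappa$. Since $\log(1/\theta)=1/\eps$, we get $y(t)\le12\eps/\kappa$. Off the event, $y(t)$ is bounded by Lemma \ref{L:king}. This proves \eqref{tail}.

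\paragraph{The case $\alpha=d$.}
Here $m$ is explicitly finite. Cover $S$ by a grid of cubes of side $r=t^{3/(4d)}$. We first strengthen Lemma \ref{L:king} for such a cube $Q$. Let $J$ be the largest integer with $2^{Jd}\le t^{-1/8}$, so that $J$ has order $\log(1/t)$. For $x,y\in Q$,
\[ \phi(x,y)\ge c\,r^{-d}\sum_{j=0}^J2^{jd}\,\one\{x,y\text{ lie in the same one of the }2^{jd}\text{ equal subcubes of }Q\}. \]
Among $N$ points, at least $2^{-jd}N^2-N$ ordered pairs share a subcube of generation $j$. So $N$ living tokens in $Q$ play one another at total rate at least $c\,r^{-d}(J+1)N(N-t^{-1/8})$. The proof of Lemma \ref{L:king} now gives, for fixed $\theta\in(0,1]$ and small $t$,
\begin{equation}\label{crit}
\Ex[N_u(Q,\theta t)\mid\FF_u]\le t^{-1/8}+\frac{Cr^d}{J\theta t}\le\frac{C\lambda(Q)}{\theta R_t}.
\end{equation}

Fix small $\theta,\eps>0$. By \eqref{crit} at time $t$, the cubes within distance $\eps$ of the boundary of $S$ contribute at most $C\eps/R_t$ to $\Ex N_u(S,t)$. For any other cube $Q$ that meets $S$, let $x_Q$ be its center and put
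\[ g_t(y)=\frac{\one\{|y-x_Q|\le\eps/2\}}{\log(1/t)\,(|y-x_Q|+\mathrm{diam}\,Q)^d}. \]
Then $\phi(x,\cdot)\ge\log(1/t)\,g_t$ for all $x\in Q$. Also $\int g_t\,dy\to\frac34\omega$ and $R_t\int g_t^2\,d\mu\to0$.

As $K\to\infty$, the density of $m_{K\theta}$ tends uniformly on $S$ to $2/\omega$. So we can choose $K$ such that $m_{Ks}(g_t)\ge1.4$ for all $s\in[\theta,1]$ and all small $t$. Apply Lemma \ref{L:lln} for each $s$, and integrate over $s$ by dominated convergence. We find that
\[ \inf_{x\in Q}A_u(x;\theta t,t)\ge\int_\theta^1R_t\,\zeta^u_{st}(g_t)\,ds\ge\tfrac43\log(1/\theta) \]
with probability tending to one. This is uniform over the cubes, since Lemma \ref{L:lln} allows $Q$ to vary with $t$.

By Lemma \ref{L:add} and \eqref{crit}, each such cube contributes at most $C\lambda(Q)(\theta^{4/3}+o(1))/(\theta R_t)$. Summing over all the cubes,
\[ \limsup_{t\to0}R_t\,\Ex N_u(S,t)\le C(\theta^{1/3}+\eps), \]
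where $C$ does not depend on $\theta$, $\eps$ or $K$. This proves \eqref{tail}, and completes the proof of Theorem \ref{T3}. \qed

\end{document}
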